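\documentclass{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{nota}[theorem]{Notation}

\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Se}{\mathcal{S}}
\newcommand{\md}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\fp}{\operatorname{fp}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\gtp}{\mathbf{gtp}}
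\newcommand{\gS}{\mathbf{gS}}
\newcommand{\rest}{\mathord{\upharpoonright}}

\title{Finite representation type and stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a countable ring has finite representation type if and only if all abstract elementary classes of its right modules and of its left modules, ordered by purity, are stable. Over every other countable ring there is such a class with countable L\"owenheim--Skolem number and the maximal number of types in every infinite cardinal. For commutative rings, and for finite dimensional algebras over an arbitrary field, one side suffices.

Under $V=L$, tameness singles out the same countable rings. In contrast, deconstructible classes are tame in ZFC, over any ring and without amalgamation. This answers a question of Mazari-Armida and Trlifaj.
\end{abstract}

\maketitle

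{\let\thefootnote\relax\footnote{AMS 2020 Subject Classification: Primary: 03C48, 16G60. Secondary: 03C45, 03C60, 03E75, 16D90.}}

\section{Introduction}

Whatever the ring, every complete first-order theory of modules is stable, by the work of Fisher and Baur \cite{baur}. Mazari-Armida asked whether this survives the passage to abstract elementary classes (AECs), and if it does not in general, which conditions on the ring make it true.

\begin{question}[{\cite[2.12]{maztor}}]\label{mainq}
Is every AEC of $R$-modules ordered by the pure submodule relation $\leq_p$ stable? For which rings $R$ is this so?
\end{question}

Most of the work on this question restricts the class. Stability is known for deconstructible classes \cite[3.18]{MT}, for many Kaplansky classes \cite{cox}, for classes closed under pure submodules \cite{BM}, and for tame AECs with amalgamation \cite[1.3]{PS}. Paolini and Shelah \cite[1.2]{PS} showed that some restriction is needed, by constructing an unstable class over $\mathbb Z$; see also \cite{HMW1}. This leaves the second half of the question. We show that for countable rings the dividing line is a classical one from representation theory.

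\vspace{0.1cm}
\textbf{Theorem \ref{main}.} \textit{A countable ring $R$ has finite representation type if and only if every AEC $(K,\leq_p)$ of right $R$-modules, and every such AEC of left $R$-modules, is stable.}
\vspace{0.1cm}

The two alternatives are far apart. Either all these classes are stable in all large cardinals, or one of them has countable L\"owenheim--Skolem number and, for every infinite $\lambda$, a model of size $\lambda$ with $2^\lambda$ types. So the phenomenon found by Paolini and Shelah does not depend on the arithmetic of $\mathbb Z$. It occurs over the eight-element ring $\mathbb F_2[x,y]/(x,y)^2$, over every countable ring that is not right artinian, and over every representation-infinite finite dimensional algebra over any field (Corollary \ref{algebras}). Earlier characterizations of rings by stability, such as that of pure semisimple rings in \cite{mazss}, concern one particular class of modules.

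The same rings are singled out by tameness. Failures of tameness in AECs of abelian groups were exhibited in \cite{HMW2}. Under $V=L$, over every countable ring of infinite representation type, we obtain a single class that is not $\kappa$-tame for any $\kappa$ (Theorems \ref{nontame} and \ref{maintame}). This cannot happen for deconstructible classes. Mazari-Armida and Trlifaj proved that these are tame when they have amalgamation, and asked whether amalgamation is needed \cite[\S 3.2]{MT}. Theorem \ref{dec} shows that it is not.

The proof of Theorem \ref{main} has two independent halves, joined by the notion of a \emph{null sequence} in a functor category (Definition \ref{null}). Its prototype is the sequence of powers of a prime $p$, whose infinite sums are $p$-adic integers. The algebraic half shows that every countable ring of infinite representation type has a null sequence on at least one side. The difficult rings are the artinian ones, where we cannot assume that generic modules exist. We extract a null sequence from a generic module if there is one, and from a minimal definable class otherwise. In the model-theoretic half, sums of a null sequence along mutually generic sets define independent subgroups, which are used to encode subsets of $\lambda$ in types. These sums play the role of the algebraically independent $p$-adic integers in the constructions of Pontryagin and Corner (see \cite{corner}). The failure of tameness comes from almost free objects, as it does in \cite{BS}.

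Two things are left open. We do not treat arbitrary uncountable rings. We also do not decide, for a general right artinian ring, on which side the unstable class lives. The latter problem is tied to the pure semisimplicity conjecture (Remark \ref{sides}).

Section 2 recalls the background, treats pure semisimple rings, and constructs null sequences. Section 3 contains the results on stability and on tameness.

\section{Preliminaries and basic results}

\subsection{Main framework}
Rings are associative and unital. Modules are right modules unless we say otherwise, and left modules are identified with right modules over $R^{op}$. Countable includes finite. The \emph{pp-type} of a tuple is the set of pp-formulas it satisfies. A module \emph{realizes} a pp-type $q$ if some tuple in it has pp-type exactly $q$, and \emph{omits} $q$ otherwise.

A ring is \emph{right pure semisimple} if all pure embeddings of right modules split. It has \emph{finite representation type} if it is right artinian and has finitely many finitely generated indecomposable modules up to isomorphism. A module has \emph{finite endolength} if it has finite length over its endomorphism ring. It is \emph{generic} if, in addition, it is indecomposable and not finitely presented.

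\begin{fact}[{\cite[\S 4.4, \S 4.5]{prest}, \cite[\S 4]{CB}}]\label{classical}\
\begin{enumerate}
\item $R$ is right pure semisimple if and only if there is no infinite strictly descending chain of pp-formulas in one variable for right modules. In that case every module is a direct sum of finitely generated modules with local endomorphism rings.
\item $R$ has finite representation type if and only if it is right and left pure semisimple.
\item A module of finite endolength is pure-injective, and its pure submodules are direct summands. It is a direct sum of copies of finitely many modules of finite endolength with local endomorphism rings.
\end{enumerate}
\end{fact}

Let $\G_R$ be the category of additive functors from finitely presented left $R$-modules to abelian groups. Let $F=R\otimes_R-$ be the forgetful functor. We write $\fp\G$ for the category of finitely presented objects of $\G$. An object $N$ is \emph{fp-injective} if $\operatorname{Ext}^1(A,N)=0$ for all $A\in\fp\G$.

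\begin{fact}[{\cite{herzog}, \cite{krause}, \cite[Chapters 10--12]{prest}}]\label{functors}\
\begin{enumerate}
\item $\G_R$ is a Grothendieck category and is locally coherent, so finitely generated subobjects of finitely presented objects are finitely presented. If $X$ is a finitely presented module, then $X\otimes_R-\in\fp\G_R$. The ring $R$ has finite representation type if and only if $F$ has finite length.
\item Let $\Se$ be a Serre subcategory of $\fp\G_R$, possibly zero. Let $\G$ be the quotient of $\G_R$ by the localizing subcategory generated by $\Se$. Then $\G$ is locally coherent and $\fp\G\simeq(\fp\G_R)/\Se$. Every finitely generated object of $\G$ is a subquotient of some $F^n$.
\item The class $\X=\{N\mid\Hom(A,N\otimes_R-)=0\text{ for all }A\in\Se\}$ is elementary and closed under pure submodules, direct sums and direct limits. The functor $N\mapsto N\otimes_R-$ identifies $\X$ with the full subcategory of fp-injective objects of $\G$ and preserves direct limits. Pure embeddings correspond to monomorphisms of $\G$.
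\item For $N\in\X$, morphisms $F^n\to N$ in $\G$ are the $n$-tuples from $N$. Finitely generated subobjects of $F^n$ correspond to pp-formulas in $n$ variables, modulo equivalence on $\X$. A tuple vanishes on such a subobject if and only if it satisfies the corresponding formula.
\end{enumerate}
\end{fact}

We call $(\G,\X)$ a \emph{localization} of $\G_R$, and regard the modules in $\X$ as objects of $\G$. Pushouts in $\G$ preserve monomorphisms, and every object of $\G$ embeds in an injective one. Hence two modules in $\X$ can be amalgamated in $\X$, by pure embeddings, over a common pure submodule or over tuples with the same pp-type.

\begin{defin}\label{null}
A \emph{null sequence} in $\G$ is a sequence of nonzero morphisms $g_n:Y\to D$ ($n<\omega$) such that:
\begin{enumerate}
\item $D$ is finitely generated, and $Y$ is a subobject of a finitely generated object;
\item every finitely generated subobject of $Y$ is killed by all but finitely many $g_n$.
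\end{enumerate}
We say that $R$ \emph{has a null sequence} if there is one in some localization of $\G_R$.
\end{defin}

By Fact \ref{functors}.(2), we can enlarge $D$ to a quotient of some $F^k$, and precompose the $g_n$ with an epimorphism from a subobject of some $F^l$. So a countable ring with a null sequence satisfies the following.

\begin{hypothesis}\label{hyp}
$R$ is countable, $(\G,\X)$ is a localization of $\G_R$, and $(g_n:Y\to D\mid n<\omega)$ is a null sequence in $\G$, where $D$ is a quotient of $F^k$ and $Y\subseteq F^l$.
\end{hypothesis}

\begin{example}\label{ex}\
\begin{enumerate}
\item Suppose a finitely generated object $D$ contains a direct sum $Y=\bigoplus_{n<\omega}Y_n$ of nonzero subobjects. The projections $Y\to Y_n\subseteq D$ form a null sequence.
\item Suppose $Ra_0\supsetneq Ra_1\supsetneq\cdots$. Left multiplication by $a_n$ is an endomorphism of $F$ in $\G_R$, and the kernels $Y_n$ of these endomorphisms increase. Let $Y=\bigcup_nY_n$, and let $g_n:Y\to F$ be the restriction of $a_n$. Then $g_n$ kills $Y_n$, but not the element $1+Ra_{n+1}$ of $Y_{n+1}(R/Ra_{n+1})$. So $(g_n)$ is a null sequence.
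\end{enumerate}
\end{example}

\subsection{Abstract elementary classes}
We follow \cite[\S 2.2, \S 2.3]{MT}. Let $K$ be a class of modules closed under isomorphisms. Coherence and smoothness hold automatically for $\leq_p$, so $(K,\leq_p)$ is an AEC exactly when:
\begin{itemize}
\item $K$ is closed under unions of $\leq_p$-chains, and
\item there is $\sigma\geq\card(R)+\aleph_0$ such that whenever $X\subseteq N\in K$, there is $N'\in K$ with $X\subseteq N'\leq_pN$ and $\|N'\|\leq|X|+\sigma$.
\end{itemize}
The least such $\sigma$ is $\LS(K)$. A union of finitely many such classes with L\"owenheim--Skolem number $\aleph_0$ is again one, since any chain in the union has a cofinal subchain in one of the classes.

Let $M$ be a submodule of $N,N'\in K$, let $a\in N$ and let $a'\in N'$. Then $\gtp(a/M;N)=\gtp(a'/M;N')$ means that $(N,a)$ and $(N',a')$ are joined by a \emph{zigzag over $M$}. This is a finite sequence of members of $K$ containing $M$, each with a distinguished element, in which consecutive terms are related, in one direction or the other, by a pure embedding that fixes $M$ and preserves the distinguished element. For $M\in K$, the set of all $\gtp(a/M;N)$ with $M\leq_pN\in K$ is $\gS(M)$.

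The class is \emph{stable in $\lambda$} if $|\gS(M)|\leq\lambda$ for all $M\in K$ of size $\lambda$, and \emph{stable} if this holds for some $\lambda\geq\LS(K)$. It is \emph{$\kappa$-tame} if any two distinct types in any $\gS(M)$ have distinct restrictions to some $M_0\leq_pM$ in $K$ of size at most $\kappa$. It is \emph{tame} if it is $\kappa$-tame for some $\kappa$.

The positive direction of our theorems is elementary, and holds for rings of any size.

\begin{prop}\label{pss}
Let $R$ be right pure semisimple, let $(K,\leq_p)$ be an AEC of right $R$-modules, and let $\sigma=\LS(K)$. Then $(K,\leq_p)$ is $\sigma$-tame and is stable in every $\lambda\geq2^\sigma$.
\end{prop}

\begin{proof}
By Fact \ref{classical}.(1) and Azumaya's theorem, a module $N$ is determined by the multiplicities of its indecomposable summands. There are at most $\sigma$ indecomposables. Let $N^\flat$ be obtained from $N$ by lowering every multiplicity above $\sigma$ to $\sigma$.

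We claim that $N\in K$ if and only if $N^\flat\in K$. If $N\in K$, choose $N'\leq_pN$ in $K$ of size at most $\sigma$ containing a summand of $N$ isomorphic to $N^\flat$. Comparing multiplicities gives $N'\cong N^\flat$. Conversely, $N$ is the union of a continuous chain that starts at $N^\flat$ and at each step adds one indecomposable whose multiplicity is already infinite. Such a step does not change the isomorphism type. So $N^\flat\in K$ implies $N\in K$.

Every type in $\gS(M)$ has the form $\gtp(m+x/M;M\oplus X)$ with $m\in M$ and $x\in X$. By the claim, we may replace $X$ by a summand isomorphic to $X^\flat$ that contains $x$. The type is determined by $m$ and the isomorphism type of $(X,x)$. Hence $|\gS(M)|\leq\|M\|+2^\sigma$.

For tameness, let $p_e=\gtp(m_e+x_e/M;M\oplus X_e)$ for $e=0,1$. Write $M=M_0\oplus M_1$ with $M_0\cong M^\flat$ and $m_0,m_1\in M_0$. By the claim, $M_0$ and $M_0\oplus X_e$ are in $K$. Suppose $p_0\rest M_0=p_1\rest M_0$. Then the pairs $(M_0\oplus X_e,m_e+x_e)$ are joined by a zigzag over $M_0$. Each term $N$ of it has $M_0$ as a summand, so $(N\oplus M_1)^\flat\cong N^\flat$ and $N\oplus M_1\in K$. Adding $M_1$ to every term shows that $p_0=p_1$.
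\end{proof}

\subsection{Rings without null sequences}

\begin{lemma}\label{artinian}
A ring without a null sequence is right artinian.
\end{lemma}

\begin{proof}
By Example \ref{ex}.(2), $R$ has the descending chain condition on principal left ideals. So $R$ is right perfect \cite[28.4]{AF}. Thus, with $J$ the Jacobson radical, $R/J$ is semisimple, $J$ is nil, and $IJ$ is superfluous in $I$ for every right ideal $I$.

Suppose a right ideal $I$ is not finitely generated. Then $I/IJ$ contains a direct sum $\bigoplus_{n<\omega}I_n/IJ$ of nonzero submodules. Let $H$ be the sum of all subfunctors $H'\subseteq F$ with $H'(R)\subseteq IJ$. Then $H(R)=IJ$, and every nonzero subfunctor of $F/H$ is nonzero at $R$. Let $Y_n$ be the image in $F/H$ of the functor $X\mapsto I_nX$. Since the groups $Y_n(R)=I_n/IJ$ are independent, so are the subfunctors $Y_n$. This contradicts Example \ref{ex}.(1).

So $R$ is right noetherian. By Levitzki's theorem $J$ is nilpotent, and hence $R$ is right artinian.
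\end{proof}

The next lemma is the main algebraic step.

\begin{lemma}\label{generic}
A countable right artinian ring with a generic module has a null sequence.
\end{lemma}

\begin{proof}
Let $G$ be generic and $\Lambda=\End(G)$. By Fact \ref{classical}.(3), $\Lambda$ is local. Also $G$ is countable, because it has a nonzero countable pure submodule, which is a summand. Let $0=G_0\subsetneq\dots\subsetneq G_r=G$ be the socle series of $G$ over $\Lambda$. Each $G_i$ is an $R$-submodule, and every non-invertible endomorphism maps $G_{i+1}$ into $G_i$.

Let $i$ be the largest index such that $G/G_i$ is not finitely generated over $R$. Write $G$ as the union of an increasing chain $(X_n\mid n<\omega)$ of finitely generated submodules with $X_0\neq0$ and $X_0+G_{i+1}=G$. Fix $0\neq z\in X_0$.

Each $G/(G_i+X_n)$ is nonzero, so it has a simple quotient. There are finitely many simple modules, so one of them, say $S$, is a quotient of all of these modules. Choose nonzero maps $f_n:G\to S$ that kill $G_i+X_n$. As $f_n(X_0)=0$, there is $w_n\in G_{i+1}$ with $f_n(w_n)\neq0$. Let $f:G^{(\omega)}\to S$ have components $f_n$, let $N=\ker f$, and let $\iota_n:G\to G^{(\omega)}$ be the $n$-th injection. Note that $\iota_n(X_n)\subseteq N$.

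We work in $\G_R$ and regard elements of a module as morphisms from $F$. Put
\[
Y=\ker(z:F\to G\otimes_R-),\qquad D=\ker(N\otimes_R-\to G^{(\omega)}\otimes_R-).
\]
The functor $D$ is a quotient of $\operatorname{Tor}_1^R(S,-)$, which is finitely presented because $R$ is right noetherian. So $D$ is finitely generated. The functor $Y$ is the increasing union of the functors $Y_m=\ker(z:F\to X_m\otimes_R-)$. The morphism $\iota_n(z):F\to N\otimes_R-$ maps $Y$ into $D$. Let $g_n:Y\to D$ be its restriction. It kills $Y_n$, because $\iota_n(X_n)\subseteq N$. It remains to show that $g_n\neq0$.

Fix $n$. For all $m$ with $w_n\in X_m$, let
\[
H_m=\{u(w_n)\mid u\in\Hom(X_m,G),\ u(z)=0\}.
\]
These are decreasing $\Lambda$-submodules of $G$. Choose $m$ from which on they are constant. If $v\in H_m$, then the system of equations that describes an endomorphism $u$ of $G$ with $u(z)=0$ and $u(w_n)=v$ is finitely solvable. Since $G$ is pure-injective, such a $u$ exists. It is not invertible, so $v\in G_i$. Thus $H_m\subseteq G_i$.

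Suppose $g_n=0$. Then $\iota_n(z)$ factors through the finitely generated subobject $F/Y_m$ of the finitely presented object $X_m\otimes_R-$. Since $N\otimes_R-$ is fp-injective, there is $h:X_m\to N$ with $h(z)=\iota_n(z)$. Every component of $h-\iota_n:X_m\to G^{(\omega)}$ kills $z$, so it sends $w_n$ into $G_i$. All the $f_j$ kill $G_i$. Therefore $f(h(w_n))=f(\iota_n(w_n))=f_n(w_n)\neq0$, which contradicts $h(w_n)\in N$.
\end{proof}

\begin{lemma}\label{closedpoint}
Assume that $R$ has no null sequence and does not have finite representation type. Then there is an indecomposable module $G$ of finite endolength such that $G\otimes_R-$ has no finitely presented simple subfunctor.
\end{lemma}

\begin{proof}
$F$ does not have finite length. By Zorn's lemma, there is a Serre subcategory $\Se$ of $\fp\G_R$ which contains all finitely presented objects of finite length and is maximal with $F\notin\Se$. Let $(\G,\X)$ be the corresponding localization. By maximality, the Serre subcategory of $\fp\G$ generated by any nonzero $A$ contains $F$. So $F$ has a finite filtration in $\fp\G$ whose factors are nonzero subquotients of $A$. In particular, some nonzero subquotient of $A$ embeds in $F$.

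Suppose $\fp\G$ has no simple object. We construct finitely generated subobjects $Y_n\subsetneq Y_n'$ of $F$, and monomorphisms $Y_n'/Y_n\to F$, such that $Y_n\subsetneq Y_{n+1}$ and $Y'_{n+1}\subseteq Y'_n$. Start with $Y_0=0$ and $Y_0'=F$. At step $n$, choose a finitely generated $W$ with $Y_n\subsetneq W\subsetneq Y_n'$, and let $Y'_{n+1}/Y_{n+1}$ be a nonzero subquotient of $Y_n'/W$ that embeds in $F$. Now $Y=\bigcup_nY_n$ is contained in every $Y'_n$. The composites $Y\to Y_n'/Y_n\to F$ form a null sequence, a contradiction.

So $\fp\G$ has a simple object $\Sigma$. It is also simple in $\G$, and $F$ has a finite filtration with all factors isomorphic to $\Sigma$. The injective hull $G$ of $\Sigma$ in $\G$ is an indecomposable module in $\X$. The $\End(G)$-module $\Hom(\Sigma,G)$ is simple, so $G=\Hom(F,G)$ has finite endolength. Finally, $\Se$ contains every finitely presented simple functor and $G\in\X$, so none of them embeds in $G\otimes_R-$.
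\end{proof}

\begin{theorem}\label{rings}
Let $R$ be a countable ring without a null sequence. Assume that $R^{op}$ has no null sequence, or that $R$ is finitely generated as a module over its centre. Then $R$ has finite representation type.
\end{theorem}

\begin{proof}
Suppose not, and let $G$ be given by Lemma \ref{closedpoint}. By Lemmas \ref{artinian} and \ref{generic}, $R$ is right artinian and $G$ is finitely presented. We choose a ring $\Lambda$ acting on $G$ by endomorphisms, and an injective cogenerator $E$ of left $\Lambda$-modules, such that the left $R$-module $G^*=\Hom_\Lambda(G,E)$ is a direct sum of summands of one module $Q$ of finite length.

If $R^{op}$ has no null sequence, let $\Lambda=\End(G)$ and let $E$ be the injective hull of the simple $\Lambda$-module. Then $G^*$ has finite length over $\End_\Lambda(E)$, so it has finite endolength. By Lemmas \ref{artinian} and \ref{generic}, $R$ is left artinian and has no generic left module. So Fact \ref{classical}.(3) provides $Q$.

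If $R$ is finitely generated over its centre, then the centre is artinian \cite{eisenbud}. Let $\Lambda$ be the centre and let $E$ be its minimal injective cogenerator. Then $Q=G^*$ has finite length.

Every nonzero subfunctor $A$ of $G\otimes_R-$ is nonzero at $Q$. Indeed, let $0\neq u\in A(X)$, and choose a $\Lambda$-linear map $G\otimes_RX\to E$ that does not kill $u$. Its adjoint $h:X\to G^*$ satisfies $(G\otimes h)(u)\neq0$. The same is then true of some map $X\to Q$.

The ring $\End(Q)$ is semiprimary, since $Q$ has finite length. So the nonzero $\End(Q)$-module $G\otimes_RQ$ has a simple submodule $W$. The subfunctor $A\subseteq G\otimes_R-$ generated by $W$ has $A(Q)=W$, so it is simple by the previous paragraph. It is a finitely generated subfunctor of a finitely presented functor, hence finitely presented. This contradicts the choice of $G$.
\end{proof}

\section{Main results}

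\subsection{Stability}
We assume Hypothesis \ref{hyp} until the end of the proof of Theorem \ref{unstable}. For $s\subseteq\omega$, the sum $g_s=\sum_{n\in s}g_n$ is finite on each finitely generated subobject of $Y$. So it defines a morphism $g_s:Y\to D$.

\begin{defin}
For $N\in\X$ and $s\subseteq\omega$, let
\begin{align*}
V(N)&=\Hom(D,N),\\
Z(N)&=\{x\in V(N)\mid xg_n=0\text{ for all but finitely many }n\},\\
U_s(N)&=Z(N)+\{x\in V(N)\mid xg_s=y\rest Y\text{ for some }y:F^l\to N\}.
\end{align*}
\end{defin}

\begin{example}
Take $R=\mathbb Z$ and $a_n=p^n$ in Example \ref{ex}.(2). Let $N$ be torsion-free with $\bigcap_np^nN=0$. Then $V(N)=N$ and $Z(N)=0$. The group $U_s(N)$ consists of those $x\in N$ whose product with $\sum_{n\in s}p^n$, computed in the $p$-adic completion, lies in $N$.
\end{example}

These notions have a concrete description by Fact \ref{functors}.(4). Since $R$ is countable, there are countably many pp-formulas. The group $V(N)$ consists of the $k$-tuples that satisfy a fixed set of pp-formulas, and each condition $xg_n=0$ is also given by such a set. The equation $xg_s=y\rest Y$ can be tested on the countably many finitely generated subobjects of $Y$. On each of them it says that the tuple $(x,y)$ satisfies a set of pp-formulas, and this set depends only on a finite initial segment of $s$. Consequently, membership in $V$, $Z$ and $U_s$ is expressible in $L_{\omega_1,\omega}$. For countable modules it is a Borel condition on $s$ and the module.

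\begin{lemma}\label{basic}\
\begin{enumerate}
\item $Z\subseteq U_s\subseteq V$ are additive functors on $\X$ that commute with direct sums and with unions of pure chains. If $N\leq_pN'$, then $Z(N)=Z(N')\cap V(N)$.
\item Some countable $N\in\X$ has $V(N)\neq Z(N)$.
\item Let $N\in\X$ be countable and let $P$ be a countable family of subsets of $\omega$. There is a countable $N'\in\X$ with $N\leq_pN'$ such that $xg_s$ extends to $F^l$ for all $x\in V(N')$ and $s\in P$.
\item Let $x\in V(N)\setminus Z(N)$ and $y\in N^l$. Then $[x,y]=\{s\mid xg_s=y\rest Y\}$ is closed and nowhere dense in $2^\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) holds because $D$ and $F^l$ are finitely generated and pure embeddings are monomorphisms of $\G$. For (2), the inclusion of $D$ in its injective hull is not in $Z$. Take a countable pure submodule containing this tuple. For (3), the injective hull of $N$ in $\G$ has the required extension property. Take a countable pure submodule that contains $N$ and is closed under witnesses. For (4), closedness follows from the description above. If $s\in[x,y]$ and $xg_n\neq0$, then $s\mathbin{\triangle}\{n\}\notin[x,y]$. There are infinitely many such $n$, so $[x,y]$ has empty interior.
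\end{proof}

We need modules on which some of the $U_s$ are as large as possible and the others as small as possible. Cohen reals are a convenient way to organize the Baire category argument. The argument takes place in ZFC.

\begin{nota}
Let $\MM$ be a countable transitive model of a sufficiently large finite fragment of ZFC that contains a real coding $R$, the axioms of $\X$, and the sets of pp-formulas described above. Let
\[
\Omega=\{*,0,1\}\cup\{i_n,j_n\mid n<\omega\}\in\MM
\]
be a set of distinct indices. Let $(s_i\mid i\in\Omega)$ be generic over $\MM$ for adding one Cohen subset of $\omega$ for each index. We write $U_i$ for $U_{s_i}$.

For $I\subseteq\Omega$ in $\MM$, let $\MM[I]=\MM[(s_i\mid i\in I)]$. Let $\X[I]$ consist of the modules in $\X$ that belong to $\MM[I]$ and are countable there. A module $N\in\X[I]$ is \emph{$I$-full} if $xg_{s_i}$ extends to $F^l$ for all $x\in V(N)$ and $i\in I$.
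\end{nota}

We use three standard facts (see \cite{jech}). First, $\Sigma^1_1$ statements are absolute for the models $\MM[I]$. Second, if $j\notin I$, then $s_j$ avoids every closed nowhere dense set coded in $\MM[I]$. Third, if $I\cap J=\emptyset$, then a real in $\MM[I]\cap\MM[J]$ is in $\MM$.

\begin{lemma}\label{full}\
\begin{enumerate}
\item Every $N\in\X[I]$ has an $I$-full pure extension $N'$. It satisfies $U_i(N')=V(N')$ for $i\in I$.
\item If $N\in\X[I]$ and $j\notin I$, then $U_j(N)=Z(N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The conclusion of Lemma \ref{basic}.(3) is $\Sigma^1_1$ in $N$ and $(s_i\mid i\in I)$, which gives (1). For (2), let $x\in V(N)\setminus Z(N)$ and $y\in N^l$. The set $[x,y]$ is closed, nowhere dense and coded in $\MM[I]$, so it does not contain $s_j$.
\end{proof}

Stability refers to types of single elements. The next lemma provides a single element whose presence a class can detect.

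\begin{lemma}\label{trigger}
There are $A\in\X[\emptyset]$ and $A^+\in\X[\{*\}]$ with $A\leq_pA^+$, an element $x_0\in V(A)\setminus Z(A)$, a finite tuple $\bar m$ from $A$, and $a\in A^+$, with the following property. If $*\notin I$, then every module in $\X[I]$ omits the pp-type $q$ of $\bar ma$.
\end{lemma}

\begin{proof}
By Lemma \ref{basic}.(2) and absoluteness, there are $N\in\X[\emptyset]$ and $x\in V(N)\setminus Z(N)$. In a $\{*\}$-full extension $N'$ of $N$, choose $y$ with $s_*\in[x,y]$. A code for $[x,y]$ can be computed from the pp-type of $(x,y)$ and parameters in $\MM$. So this pp-type is not in $\MM$.

Let $\bar bb$ be the shortest initial segment of the tuple $(x,y)$ whose pp-type $q$ is not in $\MM$. The pp-type of $\bar b$ is in $\MM$. By absoluteness, it is realized by a tuple $\bar m$ in some $A\in\X[\emptyset]$. After adding $N$ as a direct summand, we can choose $x_0\in V(A)\setminus Z(A)$. Amalgamating $A$ and $N'$ over $\bar m$ and $\bar b$ gives a countable pure extension $A^+\in\X$ of $A$ with an element $a$ such that $\bar ma$ has pp-type $q$. By absoluteness we may take $A^+\in\X[\{*\}]$.

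If a module in $\X[I]$ realizes $q$, then $q\in\MM[I]\cap\MM[\{*\}]$. Since $q\notin\MM$, this forces $*\in I$.
\end{proof}

Fix these objects. For $e=0,1$, fix a $\{*,e\}$-full pure extension $A_e$ of $A^+$. By Lemma \ref{full},
\[
U_e(A_e)=V(A_e)\neq Z(A_e)=U_{1-e}(A_e).
\]

\begin{theorem}\label{unstable}
Let $R$ be a countable ring with a null sequence. There is an AEC $(K,\leq_p)$ of right $R$-modules with $\LS(K)=\aleph_0$ such that, for every infinite $\lambda$, some $M\in K$ of size $\lambda$ has $|\gS(M)|=2^\lambda$.
\end{theorem}

\begin{proof}
Let $K=K_0\cup K_1$, where $K_0$ consists of the modules in $\X$ that omit $q$, and $K_1$ consists of the $N\in\X$ with
\[
U_0(N)+U_1(N)=V(N)\quad\text{and}\quad U_0(N)\cap U_1(N)=Z(N).
\]
Both classes are closed under unions of pure chains; for $K_1$ this is Lemma \ref{basic}.(1). Both are axiomatized in $L_{\omega_1,\omega}$, so the downward L\"owenheim--Skolem theorem for a countable fragment applies to them. Hence $(K,\leq_p)$ is an AEC with $\LS(K)=\aleph_0$.

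If $N\leq_pN'$ are both in $K_1$, then
\begin{equation}\label{reflect}
U_e(N)=U_e(N')\cap V(N)\qquad(e=0,1).
\end{equation}
Indeed, let $x$ belong to the right-hand side, and write $x=u+v$ with $u\in U_e(N)$ and $v\in U_{1-e}(N)$. Then $v\in U_0(N')\cap U_1(N')=Z(N')$. So $v\in Z(N)$, and $x\in U_e(N)$.

Let $M=A^{(\lambda)}$. Every finite tuple from $M$ lies in a summand isomorphic to some $A^n\in\X[\emptyset]$, so $M\in K_0$. For $\alpha<\lambda$, let $x_\alpha\in V(M)\setminus Z(M)$ be the copy of $x_0$ in the $\alpha$-th summand. For $c:\lambda\to2$, let
\[
N_c=\bigoplus_{\alpha<\lambda}A_{c(\alpha)}.
\]
Then $M\leq_pN_c\in K_1$, and $x_\alpha\in U_{c(\alpha)}(N_c)$ for all $\alpha$. Regard $\bar m$ and $a$ as lying in the summand with index $0$, and put $p_c=\gtp(a/M;N_c)$.

Suppose $p_c=p_d$, and consider a zigzag over $M$ from $(N_c,a)$ to $(N_d,a)$. Pure embeddings preserve pp-types. So in each term, $\bar m$ together with the distinguished element realizes $q$. Hence every term is in $K_1$. By \eqref{reflect}, the statement $x_\alpha\in U_{c(\alpha)}$ passes along the zigzag. Thus $x_\alpha\in U_{c(\alpha)}(N_d)\cap U_{d(\alpha)}(N_d)$. Since $x_\alpha\notin Z(N_d)$, we get $c(\alpha)=d(\alpha)$.

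So the $p_c$ are $2^\lambda$ distinct types. The upper bound $2^\lambda$ holds in every AEC with $\LS(K)\leq\lambda$ (see \cite[\S 2.3]{MT}).
\end{proof}

We can now prove the main result, in a more detailed form.

\begin{theorem}\label{main}
The following are equivalent for a countable ring $R$.
\begin{enumerate}
\item $R$ has finite representation type.
\item Every AEC $(K,\leq_p)$ of right or of left $R$-modules is stable in every $\lambda\geq2^{\LS(K)}$.
\item Every AEC $(K,\leq_p)$ of right or of left $R$-modules is stable.
\end{enumerate}
If they fail, then on at least one side there is a class as in Theorem \ref{unstable}. There is such a class of right modules if, in addition, $R$ is not right artinian, or is finitely generated as a module over its centre, or is isomorphic to $R^{op}$.
\end{theorem}

\begin{proof}
(1) implies (2) by Fact \ref{classical}.(2) and Proposition \ref{pss}, and (2) clearly implies (3). Suppose (1) fails. By Theorem \ref{rings}, $R$ or $R^{op}$ has a null sequence. In the three special cases $R$ itself has one, by Lemma \ref{artinian} and Theorem \ref{rings}. Now apply Theorem \ref{unstable}.
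\end{proof}

The commutative rings of finite representation type are the artinian principal ideal rings, so we obtain:

\begin{cor}
Let $R$ be a countable commutative ring. Every AEC $(K,\leq_p)$ of $R$-modules is stable if and only if $R$ is an artinian principal ideal ring.
\end{cor}

For algebras, the size of the ground field does not matter.

\begin{cor}\label{algebras}
Conditions (1)--(3) of Theorem \ref{main} are equivalent for every algebra $R$ of countable dimension over a field $k$. If $R$ is finite dimensional or commutative, it suffices to consider right modules.
\end{cor}

\begin{proof}
Only the implication from (3) to (1) needs proof. Suppose (1) fails. By Fact \ref{classical}, on one side there is a strictly descending $\omega$-chain of pp-formulas. Fix a basis of $R$ that contains $1$. Let $k_0$ be a countable subfield of $k$ that contains the structure constants and the coordinates of the coefficients of these formulas. Let $R_0$ be the $k_0$-span of the basis, so that $R=R_0\otimes_{k_0}k$. The chain is still strictly descending over $R_0$, so $R_0$ does not have finite representation type.

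Let $K$, $M$ and $N_c$ be as in the proof of Theorem \ref{unstable} for $R_0$, on a side given by Theorem \ref{main}. Let $K'$ be the class of $R$-modules whose restriction to $R_0$ is in $K$. Pure embeddings over $R$ are pure over $R_0$, so $K'$ is closed under unions of pure chains. It is axiomatized by a sentence of $L_{\omega_1,\omega}$ together with the axioms of $R$-modules. So $(K',\leq_p)$ is an AEC with $\LS(K')=\card(R)+\aleph_0$.

As $R_0$-modules, $M\otimes_{k_0}k$ and $N_c\otimes_{k_0}k$ are direct sums of copies of $M$ and $N_c$. So they lie in $K'$, and the first is pure in the second over $R$. A zigzag in $K'$ over $M\otimes_{k_0}k$ is also a zigzag in $K$ over $M$. Hence the types $\gtp(a/M\otimes_{k_0}k;N_c\otimes_{k_0}k)$ are distinct, and $K'$ is unstable in every $\lambda\geq\LS(K')$.
\end{proof}

\begin{remark}\label{sides}
By Proposition \ref{pss}, deleting left modules from Theorem \ref{main} would give a statement that contains the pure semisimplicity conjecture for countable rings. The natural one-sided statement is that all AECs $(K,\leq_p)$ of right modules are stable only if $R$ is right pure semisimple. We have not proved this in general. By Lemmas \ref{artinian} and \ref{generic} and Theorem \ref{main}, a countable counterexample would be right artinian, would have no generic right module, and would not be an artin algebra.
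\end{remark}

\subsection{Tameness}
Let $(\mathrm{NR})$ be the following statement. For arbitrarily large regular $\lambda$, there is a stationary set $E\subseteq\lambda$ of ordinals of cofinality $\omega$ such that $E\cap\alpha$ is non-stationary in $\alpha$ for all $\alpha<\lambda$ of uncountable cofinality. By a theorem of Jensen, $(\mathrm{NR})$ holds if $V=L$.

A \emph{ladder} on $\delta\in E$ is a strictly increasing cofinal map $\eta_\delta:\omega\to\delta$. We use the standard property of such sets $E$ that underlies the construction of almost free modules (see \cite[Chapters VI and VII]{EM}).

\begin{fact}\label{ladders}
Let $E\subseteq\lambda$ be as above, let $(\eta_\delta\mid\delta\in E)$ be ladders, and let $\alpha<\lambda$. There are $n_\delta<\omega$ such that the sets $\{\eta_\delta(n)\mid n\geq n_\delta\}$, for $\delta\in E\cap\alpha$, are pairwise disjoint.
\end{fact}

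Condition (c) in the next proof is modelled on Kulikov's criterion for an abelian $p$-group to be a direct sum of cyclic groups.

\begin{theorem}\label{nontame}
Assume $(\mathrm{NR})$. Let $R$ be a countable ring with a null sequence. There is an AEC $(K,\leq_p)$ of right $R$-modules with $\LS(K)=\aleph_0$ that is not $\kappa$-tame for any $\kappa$.
\end{theorem}

\begin{proof}
We assume Hypothesis \ref{hyp} and keep $A$, $A^+$, $A_0$, $A_1$, $x_0$, $\bar m$, $a$ and $q$ from above. For $e=0,1$, say that $N$ has \emph{mark $e$} if $U_e(N)\neq Z(N)$. Marks are inherited by pure extensions. Let $K$ consist of the $N\in\X$ that satisfy at least one of the following conditions.
\begin{itemize}
\item[(a)] $N$ omits $q$.
\item[(b)] $N$ has exactly one of the two marks.
\item[(c)] $V(N)=\bigcup_{n<\omega}U_{j_n}(N)$, and $U_{i_n}(N)\cap U_{j_n}(N)=Z(N)$ for all $n$.
\end{itemize}
Each condition is expressible in $L_{\omega_1,\omega}$ and is preserved by unions of pure chains. So $(K,\leq_p)$ is an AEC with $\LS(K)=\aleph_0$. Given $\kappa$, choose a regular $\lambda>\kappa$ and $E\subseteq\lambda$ as in $(\mathrm{NR})$, and fix ladders $(\eta_\delta\mid\delta\in E)$.

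\smallskip
\fbox{Construction} By Lemma \ref{full}, choose $A\leq_pB_0\leq_pB_1\leq_p\cdots$ such that $B_n$ is $\{i_0,\dots,i_n\}$-full. Let $\Pi=\prod_{n<\omega}B_n^{(\lambda)}$. Let $u_{n,\beta}:B_n\to\Pi$, for $\beta<\lambda$, be the coordinate injections. For $\delta\in E$, define $v_{\delta,n}:B_n\to\Pi$ by
\[
v_{\delta,n}(b)=\sum_{r\geq n}u_{r,\eta_\delta(r)}(b).
\]
For $\alpha\leq\lambda$, let $L_\alpha$ be the sum of the images of all $u_{n,\beta}$ and of all $v_{\delta,n}$ with $\delta\in E\cap\alpha$. Put $L=L_\lambda=\bigcup_{\alpha<\lambda}L_\alpha$.

Fix $\alpha<\lambda$, and take $n_\delta$ from Fact \ref{ladders}. On $B_n$ we have $u_{n,\eta_\delta(n)}=v_{\delta,n}-v_{\delta,n+1}$. It follows that $L_\alpha$ is the direct sum of the modules
\[
Q_\delta=\bigoplus_{n\geq n_\delta}v_{\delta,n}(B_n)\qquad(\delta\in E\cap\alpha)
\]
and of those $u_{n,\beta}(B_n)$ for which $(n,\beta)$ is not of the form $(n,\eta_\delta(n))$ with $\delta\in E\cap\alpha$ and $n\geq n_\delta$. So $L_\alpha$ is a direct sum of copies of the $B_n$.

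For $\alpha'<\alpha$, the submodule $L_{\alpha'}$ is obtained from this decomposition by replacing $Q_\delta$ with $\bigoplus_{n\geq n_\delta}u_{n,\eta_\delta(n)}(B_n)$ for each $\delta\geq\alpha'$. Every finite initial part of the latter sum is a direct summand of $Q_\delta$. Hence $L_{\alpha'}\leq_pL_\alpha$.

Thus $L$ is the union of a pure chain of direct sums of copies of the $B_n$. In particular $L\in\X$, and $L$ has no mark by Lemma \ref{full}.(2). By Lemma \ref{trigger}, $M=A\oplus L$ omits $q$, so $M\in K$. The module $A_e\oplus L$ has mark $e$ and no other, so it is in $K$. Put
\[
p_e=\gtp(a/M;A_e\oplus L)\qquad(e=0,1).
\]

\fbox{The types differ} First we show that no module $N$ satisfying (c) contains $L$ as a pure submodule. Suppose one does. For each $\delta\in E$ there is $n$ with $v_{\delta,0}x_0\in U_{j_n}(N)$. By Fodor's lemma, there are $\delta\neq\delta'$ in $E$ with the same $n$ and with $\eta_\delta\rest n=\eta_{\delta'}\rest n$. Let
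\[
x=(v_{\delta,0}-v_{\delta',0})x_0=(v_{\delta,n}-v_{\delta',n})x_0.
\]
The first expression shows that $x\in U_{j_n}(N)$. The second shows that $x\in U_{i_n}(N)$, since $x_0\in V(B_n)=U_{i_n}(B_n)$. So $x\in Z(N)$, and hence $x\in Z(L)$. Now choose $r$ with $\eta_\delta(r)\neq\eta_{\delta'}(r)$. The projection $L\to B_r$ onto the coordinate $(r,\eta_\delta(r))$ sends $x$ to $x_0\notin Z(B_r)$, a contradiction.

Consider any zigzag over $M$ that starts at $(A_0\oplus L,a)$. Every term realizes $q$ and contains $L$ as a pure submodule, so every term satisfies (b). As marks pass to pure extensions, consecutive terms have the same mark. So the zigzag cannot end at $A_1\oplus L$, and $p_0\neq p_1$.

\smallskip
\fbox{Their small restrictions agree} A submodule of $M$ of size less than $\lambda$ is contained in $A\oplus L_\alpha$ for some $\alpha<\lambda$. So it suffices to find a zigzag over $A\oplus L_\alpha$.

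Let $B_n'$ be a $(\{i_r\mid r\leq n\}\cup\{j_r\mid r>n\})$-full pure extension of $B_n$. Let $L_\alpha'$ be obtained from $L_\alpha$ by enlarging each summand $B_n$ to $B_n'$. By absoluteness, $A_0$ and $A_1$ have an amalgam over $A^+$ in $\X[\{*,0,1\}]$. Let $C$ be a $(\{*,0,1\}\cup\{j_r\mid r<\omega\})$-full pure extension of this amalgam.

By Lemma \ref{full}, each of the modules $C$ and $B_n'$ has the following two properties. For every $r$, at least one of $U_{i_r}$ and $U_{j_r}$ equals $Z$ on it. For all large $r$, $U_{j_r}$ equals $V$ on it. By Lemma \ref{basic}.(1), $C\oplus L_\alpha'$ satisfies (c). So
\[
A_0\oplus L\ \hookleftarrow\ A_0\oplus L_\alpha\ \hookrightarrow\ C\oplus L_\alpha'\ \hookleftarrow\ A_1\oplus L_\alpha\ \hookrightarrow\ A_1\oplus L
\]
is a zigzag in $K$ whose maps fix $A^+\oplus L_\alpha$, and in particular fix $a$.
\end{proof}

Proposition \ref{pss} and Theorems \ref{rings} and \ref{nontame} give the analogue of Theorem \ref{main}.

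\begin{theorem}\label{maintame}
Assume $(\mathrm{NR})$. A countable ring $R$ has finite representation type if and only if every AEC $(K,\leq_p)$ of right or of left $R$-modules is tame.
\end{theorem}

\begin{remark}
Some set-theoretic assumption is needed, granted the consistency of large cardinals. Boney \cite{boney} proved that every AEC is tame if there is a proper class of strongly compact cardinals.
\end{remark}

We end with deconstructible classes, where no such assumption is needed. From now on $R$ is an arbitrary ring and $\kappa\geq\card(R)+\aleph_0$. Let $\md$ be $\kappa^+$-deconstructible, that is, let $\md$ be the class of all transfinite extensions of its $\leq\kappa$-presented members. Let $\M$ be the class of all embeddings, of all RD-embeddings, or of all pure embeddings. Types and tameness for $(\md,\leq_\M)$ are defined as before, with $\M$-embeddings in place of pure embeddings.

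The class $\md$ is closed under extensions, and $\M$ is stable under pushouts. We write $N\oplus_LB$ for the pushout of $N$ and $B$ over $L$.

\begin{fact}[{\cite[2.4, 2.7, 3.16]{MT}}]\label{MTfact}\
\begin{enumerate}
\item Every $X\in\md$ has a family of submodules $H$, closed under unions of chains, with $H,X/H\in\md$. Every subset of $X$ of size at most $\kappa$ lies in a member of the family of size at most $\kappa$.
\item Let $B\leq_\M C$ be in $\md$ and let $b\in C$. There are $L\subseteq T$ in $\md$ of size at most $\kappa$ such that $b\in T\leq_\M C$, $L\leq_\M B$, $B/L\in\md$, and the canonical map $T\oplus_LB\to C$ is an $\M$-embedding.
\end{enumerate}
\end{fact}

The following was proved under amalgamation in \cite[3.24]{MT}. The point is that a whole zigzag can be pushed out along an embedding whose cokernel is in $\md$.

\begin{theorem}\label{dec}
$(\md,\leq_\M)$ is $\kappa$-tame.
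\end{theorem}

\begin{proof}
Let $p_e=\gtp(b_e/B;C_e)\in\gS(B)$ for $e=0,1$. Choose $L_e\subseteq T_e$ by Fact \ref{MTfact}.(2). Let $\mathcal H_e$ consist of the preimages in $B$ of the members of a family for $B/L_e$ as in Fact \ref{MTfact}.(1). Build an increasing $\omega$-chain of submodules of $B$ of size at most $\kappa$ whose terms are, in turn, in $\mathcal H_0$, in $\mathcal H_1$, and pure in $B$. Its union $L$ is pure in $B$, has size at most $\kappa$, and lies in both families. Hence $L/L_e$, $B/L$ and $L$ are in $\md$.

Put $T_e'=T_e\oplus_{L_e}L$ and $P_e=T_e'\oplus_LB=T_e\oplus_{L_e}B$. Both are in $\md$ by closure under extensions, and $T_e'\leq_\M P_e\leq_\M C_e$. So $p_e=\gtp(b_e/B;P_e)$ and $p_e\rest L=\gtp(b_e/L;T_e')$.

Suppose $p_0\rest L=p_1\rest L$. Take a zigzag over $L$ from $(T_0',b_0)$ to $(T_1',b_1)$, and replace each term $N$ by $N\oplus_LB$. The new term is in $\md$, since it contains $N$ with quotient $B/L$. Each new map is a pushout of an old one, so it is in $\M$, and it fixes $B$. We obtain a zigzag over $B$ from $(P_0,b_0)$ to $(P_1,b_1)$. Thus $p_0=p_1$.
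\end{proof}

\end{document}
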